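\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\TM}{\mathrm{T}M}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}}
\newcommand{\hn}{\widehat\nabla}

\begin{document}

\title{Metric connections with parallel curvature and twistor-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
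The Ambrose--Singer theorem characterizes homogeneous Riemannian manifolds by the existence of a metric connection whose curvature and torsion are both parallel. We prove that for skew-symmetric torsion the second hypothesis can be dropped. A complete simply connected manifold carrying a metric connection with skew-symmetric torsion and parallel curvature is the product of a naturally reductive space, with its canonical connection, and of round $7$-spheres with flat connections. More generally, we classify locally the metric connections with parallel curvature whose torsion has no twistorial component, in all dimensions $n\ge6$, and in lower dimensions when the vectorial component is closed.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Ambrose and Singer \cite{as}, a complete simply connected Riemannian manifold is homogeneous exactly when it carries a metric connection with parallel curvature and parallel torsion. Tricerri and Vanhecke \cite{tv} sorted these connections according to the vectorial, twistorial and skew-symmetric components of the torsion. Skew-symmetric torsion corresponds to naturally reductive spaces, and vectorial torsion to the real hyperbolic space. The sum of these two types was studied by Pastore \cite{pa}.

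It is natural to ask what each of the two hypotheses implies by itself. Parallel torsion has received much attention. The irreducible case is due to Cleyton and Swann \cite{cs}, and structure theorems for skew-symmetric torsion were obtained in \cite{cms}, \cite{ms}. Moroianu and Pilca \cite{mp} classified the connections whose torsion is parallel, \emph{twistor-free} (that is, without twistorial component) and not skew-symmetric. Parallel torsion is far from implying homogeneity, as Sasakian and nearly K\"ahler manifolds show.

This paper is about the other hypothesis, parallel curvature. Some restriction on the type of the torsion is needed here, since every orthonormal frame defines a flat metric connection. Two cases are classical. If the torsion vanishes, one obtains Cartan's symmetric spaces. If the curvature vanishes and the torsion is skew-symmetric, Cartan and Schouten \cite{csch} showed in 1926 that one obtains products of Lie groups and $7$-spheres; see also \cite{dn}, \cite{wolf}, \cite{af}. On the $7$-sphere the torsion is not parallel.

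We show in Theorem \ref{thskew} that this is the only exception: \emph{a metric connection with skew-symmetric torsion and parallel curvature is locally the product of a connection with parallel torsion and of flat connections on round $7$-spheres.} Thus naturally reductive spaces are characterized by parallel curvature alone. No compactness, completeness or irreducibility is assumed. One consequence is that a Hermitian manifold with parallel Bismut curvature has parallel Bismut torsion (Corollary \ref{corbismut}). It is therefore a Bismut--Ambrose--Singer manifold in the sense of \cite{bp}; the flat case goes back to Wang, Yang and Zheng \cite{wyz}.

We then allow a vectorial component $\xi$. Theorem \ref{thclosed} states that $\xi$ is automatically closed in dimension $n\ge6$; closedness is the condition proposed by Agricola and Kraus \cite{ak} for purely vectorial torsion. The full local classification is Theorem \ref{thmain}. Besides conformal changes of the flat connections, three families occur. The first comes from arbitrary surfaces. The second is built on the symmetric spaces of type II and IV and the Lie algebras which also appear in \cite{mp}. The third is attached to the complex numbers and the quaternions, and contains the complex hyperbolic space. On a compact manifold, $\xi$ vanishes unless the curvature is zero or is that of the first family (Corollary \ref{corcompact}).

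The $1$-form $\xi$ need not be closed in dimension $2$, nor in dimension $3$, where the flat connections are the Einstein--Weyl structures of Gauduchon and Tod \cite{gt}. We do not decide whether non-closed examples exist in dimensions $4$ and $5$.

The proof runs as follows. The first Bianchi identity can be solved for the derivative of the torsion, as is done in \cite{af} in the flat case. The second one confines the torsion to a parallel subbundle. Together they force the derivative of the torsion to be parallel, apart from its component along the nullity of the curvature (Proposition \ref{proppar}). This produces a vector field whose derivative is the projection onto a parallel distribution $U$. For skew-symmetric torsion a sum of squares shows that $U=0$. In general $U$ has rank $0$, $1$, $2$ or $4$, and its rank determines the family.

\section{Preliminaries}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$. We use $g$ to identify vectors with $1$-forms and $2$-forms with skew-symmetric endomorphisms, so that $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. Such an endomorphism $A$ acts on forms by $A_*=\sum_iAe_i\wedge e_i\lrcorner$, where $\{e_i\}$ is an orthonormal basis. The wedge product with a $2$-form is injective on $1$-forms if its rank is at least $4$, and on $2$-forms if its rank is at least $6$.

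For a $3$-form $T$ we write $T_X:=X\lrcorner T$, $T(X,Y):=T_XY$ and $\sigma_T:=\frac12\sum_iT_{e_i}\wedge T_{e_i}$. Denoting by $\cyc$ the cyclic sum over $X,Y,Z$, we have
\[\sigma_T(X,Y,Z,W)=\cyc T(T(X,Y),Z,W),\qquad X\lrcorner\sigma_T=-(T_X)_*T.\]
In particular $\sigma_T$ is the Jacobiator of the bracket $T(\cdot,\cdot)$.

A metric connection has \emph{twistor-free torsion} if it is of the form
\begin{equation}\label{conn}
\nabla_X=\nabla^g_X+X\wedge\xi+\tfrac12T_X
\end{equation}
for a vector field $\xi$ and a $3$-form $T$. Unlike in \cite{mp}, either of them may vanish. Its torsion is $T(X,Y)+\xi(X)Y-\xi(Y)X$. We write $R$ for its curvature, $R(X,Y,Z,W):=g(R(X,Y)Z,W)$, and
\[F:=-\di\xi,\qquad \sigma:=\sigma_T,\qquad D_X:=\nabla_X+\xi(X),\qquad S_X:=D_XT,\]
where $D$ acts by this formula on tensors of every type. If $v$ is a vector field and $AX:=D_Xv$, then
\begin{gather}
\di v=A-A^*+T_v,\label{dv}\\
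\begin{split}
R(X,Y)v-F(X,Y)v={}&(\nabla_XA)Y-(\nabla_YA)X+AT(X,Y)\\
&+2\xi(X)AY-2\xi(Y)AX.
\end{split}\label{ricci}
\end{gather}

The conformal connection $\hn_XY:=\nabla_XY-\xi(X)Y$ has torsion $T$ and curvature $R+F\otimes\mathrm{id}$, and it agrees with $D$ on tensors of type $(2,1)$. If $\xi=\di y/y$ for a positive function $y$, then $\hn$ is a connection with skew-symmetric torsion which is metric for $g_0:=y^{-2}g$, and
\begin{equation}\label{recurrent}
\nabla R=0\iff\hn(y^{-2}R)=0,
\end{equation}
where $R$ is viewed as a tensor of type $(3,1)$. Conversely, a triple $(g_0,\hn,y)$ of this kind determines $(g,\nabla)$.

The first Bianchi identity of $\hn$ reads
\begin{equation}\label{b1}
\cyc\bigl(R(X,Y,Z,W)+F(X,Y)g(Z,W)-S_X(Y,Z,W)\bigr)=\sigma(X,Y,Z,W).
\end{equation}
It determines $S$. Indeed, if $\cyc S_X(Y,Z,W)=0$, then the total skew-symmetrization $\cyc S_X(Y,Z,W)-S_W(X,Y,Z)$ vanishes too, so $S=0$. Writing $R(X,Y)=\sum_a\Omega_a(X,Y)h_a$, one checks by substitution that the solution is
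\begin{equation}\label{S}
S_X=X\lrcorner\Psi+X\wedge F-\sum_ah_aX\wedge\Omega_a,\qquad \Psi:=\tfrac23\sum_a\Omega_a\wedge h_a-\tfrac13\sigma.
\end{equation}

Assume now that $\nabla R=0$. We regard $R$ as an endomorphism of $\Lambda^2M$, with adjoint $R^*(Z\wedge W)=R(\cdot,\cdot,Z,W)$, and set
\[\h:=\im R,\qquad \m:=\im R^*.\]
These are parallel subbundles of the same rank, and $\h$ is the holonomy algebra. We always take $h_a\in\h$ and $\Omega_a\in\m$ in \eqref{S}. A parallel $2$-form $\Omega$ satisfies $\di\Omega=\Omega_*T+2\xi\wedge\Omega$, and the same computation turns the second Bianchi identity into
\begin{equation}\label{b2}
\Omega_*T=-2\xi\wedge\Omega,\qquad\forall\,\Omega\in\m.
\end{equation}

We will use two classical results. The first says that a complete simply connected manifold carrying a metric connection with parallel skew-symmetric torsion and parallel curvature is naturally reductive, the connection being a canonical one \cite{as}, \cite{tv}. The second is the following.

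\begin{theorem}[\cite{csch}, \cite{dn}, \cite{wolf}, \cite{af}]\label{thcs}
A flat metric connection with skew-symmetric torsion is locally the product of a Lie group with bi-invariant metric, on which $\sigma=0$, and of round $7$-spheres. On each sphere the torsion is pointwise a non-zero multiple of a $\mathrm{G}_2$-form, so $X\lrcorner\sigma\ne0$ for $X\neq0$.
\end{theorem}

We call these products \emph{Cartan--Schouten spaces}.

\section{The derivative of the torsion}

From now on $\nabla R=0$. Let $V_0$ be the common kernel of the elements of $\m$, that is, the set of vectors $X$ with $R(X,\cdot)=0$, and let $V_1:=V_0^\perp$. Both are parallel. The \emph{degree} of a homogeneous form will mean its number of factors from $V_0$. We write $T=T^0+T'$, where $T^0$ is the component in $\Lambda^3V_0$, and put $S'_X:=D_XT'$. Consider the parallel bundle
\[\cP:=\{t\in\Lambda^3M\mid \exists\,w\in\TM\text{ with }\Omega_*t=w\wedge\Omega\text{ for all }\Omega\in\m\}.\]
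By \eqref{b2}, it contains $T$ and all its covariant derivatives.

\begin{lemma}\label{elem}
{\rm(a)} If $\Omega\neq0$ and $\Omega_*t=w\wedge\Omega$, then $w\in\im\Omega$.

{\rm(b)} If $R\ne0$, then $\xi\in V_1$. The homogeneous components of an element of $\cP$ lie in $\cP$, and the one of degree $2$ vanishes.

{\rm(c)} For $\Omega\in\m$ one has $\Omega_*\sigma=-2T_\xi\wedge\Omega$.
\end{lemma}

\begin{proof}
Let $w_0$ be the component of $w$ in $\ker\Omega$. The form $w_0\wedge\Omega$ lies in the kernel of the skew-symmetric operator $\Omega_*$, so it is orthogonal to $w\wedge\Omega$. This gives $w_0=0$ and proves (a).

Consequently $w\wedge\Omega\in\Lambda^3V_1$ in the definition of $\cP$. As $\Omega_*$ preserves the degree, the components of $t$ of positive degree are annihilated by $\m$. Since $\m$ annihilates no non-zero vector of $V_1$, (b) follows.

Finally, with $w=-2\xi$,
\[\Omega_*\sigma=\sum_iT_{e_i}\wedge e_i\lrcorner(w\wedge\Omega)=T_w\wedge\Omega-w\wedge\Omega_*T=T_w\wedge\Omega.\qedhere\]
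\end{proof}

In particular $T(V_0,V_0)\subset V_0$ and $T(V_0,V_1)\subset V_1$, so $\sigma$ has no component of degree $3$.

\begin{lemma}\label{nullity}
Let $R\ne0$, and assume that $F=0$ or $\dim V_0\ge2$. Then $F=0$, $D_XT^0=0$ for $X\in V_1$, and $\sigma$ has no component of degree $1$.
\end{lemma}

\begin{proof}
For $X\in V_1$ and $Y,Z,W\in V_0$, equation \eqref{b1} becomes
\[F(X,Y)g(Z,W)-F(X,Z)g(Y,W)=S_X(Y,Z,W).\]
Taking $W=Z\perp Y$ gives $F(X,Y)=0$, and then $D_XT^0=0$. Applying \eqref{b1} to $(Y,Z,X,X)$ gives $F(Y,Z)=0$. Thus $F\in\Lambda^2V_1$.

Let $\Psi_1=-\frac13\sigma_1$ be the component of degree $1$ of $\Psi$. By \eqref{S}, for $X$ in $V_0$ or in $V_1$ the form $X\lrcorner\Psi_1$ is a homogeneous component of $S_X$, so it lies in $\cP$. By Lemma \ref{alg1} of the Appendix, for $Z\in V_0$ we have $Z\lrcorner\Psi_1\in\Lambda^3\ker\Omega$ for all $\Omega\in\m$. Hence $Z\lrcorner\Psi_1\in\Lambda^3V_0\cap\Lambda^3V_1=0$, and $\Psi_1=0$.

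It remains to prove $F=0$ when $\dim V_0\ge2$. Let $\rho$ be the component of degree $1$ of $T$, viewed as a $(2,1)$-tensor, and let $X\in V_1$, $Z\in V_0$. By \eqref{S},
\[\hn_X\rho=0,\qquad Z\lrcorner\hn_Z\rho=|Z|^2F.\]
The curvature of $\hn$ vanishes on $(X,Z)$, and $T(X,Z)\in V_1$. The Ricci identity therefore gives $\hn^2_{X,Z}\rho=0$, whence $\hn_XF=0$. On the other hand $\di F=0$ yields $\hn_ZF=[T_Z,F]$, which is orthogonal to $F$. Since $\hn F=\nabla F+2\xi\otimes F$, we obtain $\di|F|^2=-4|F|^2\xi$. So $\xi$ is closed wherever $F\neq0$, which means that $F=0$.
\end{proof}

The next result is the main step.

\begin{proposition}\label{proppar}
Let $R\ne0$, and assume that $n\ge6$ or $F=0$. If $\xi$ vanishes either identically or nowhere, then $F$ and $S'$ are parallel.
\end{proposition}

\begin{proof}
Differentiating \eqref{S} gives
\begin{equation}\label{dS}
(\nabla_YS)_X=-\tfrac13X\lrcorner\nabla_Y\sigma+X\wedge\nabla_YF\in\cP.
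\end{equation}
It is thus enough to prove that $\nabla F=0$ and $\nabla_Y\sigma\in\Lambda^4V_0$.

If $\xi=0$, then $\m$ annihilates $T$. It then annihilates both $\nabla_Y\sigma$ and, by \eqref{dS}, every $X\lrcorner\nabla_Y\sigma$. Hence $\Omega X\lrcorner\nabla_Y\sigma=0$ for all $\Omega\in\m$, as required.

Assume now that $\xi$ has no zero. By Lemma \ref{nullity}, $F=0$ or $\dim V_1\ge5$. We distinguish three cases.

{\bf 1. $\dim V_1\le4$.} If all elements of $\m$ have rank at most $2$, the claim follows from \eqref{dS} and Lemma \ref{alg1}. If some $\Omega\in\m$ has rank $4$, that lemma gives $\nabla_Y\sigma\in\Lambda^4V_0\oplus\Lambda^4V_1$, and it suffices to show that $\sigma|_{V_1}=0$. For $Z\in V_0$, Lemma \ref{nullity} and Lemma \ref{elem}(c) give $T_Z\xi\wedge\Omega=0$. Hence $T_Z\xi=0$, and the $2$-form $T_Z|_{V_1}$ has square zero. Moreover, the $3$-form $T|_{V_1}$ is decomposable. So every term of $\sigma|_{V_1}=\frac12\sum_i(T_{e_i}|_{V_1})^2$ vanishes.

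{\bf 2. $\dim V_1\ge5$ and $\dim\m\ge2$.} The claim follows from \eqref{dS} and Lemma \ref{alg2}.

{\bf 3. $\dim V_1\ge5$ and $\dim\m=1$.} Locally $R=\Omega\otimes h$ with $\Omega$ and $h$ parallel. They commute, and $\Omega$ has rank at least $6$. Since $hX\wedge\Omega\in\cP$, Lemma \ref{alg1} applies to the pair $(\Psi,F)$.

We first rule out its alternative (b). There we may assume that $V_0=\R e_0$, that $\Omega=J$ is a complex structure on $V_1$, and that
\[F=bJ+e_0\wedge\gamma,\qquad \Psi=\tfrac\mu2J\wedge J+e_0\wedge J\gamma\wedge J\]
for functions $b,\mu$ and a section $\gamma$ of $V_1$. By \eqref{b2}, $T=v\wedge J+e_0\wedge\rho$, where $v\in V_1$, $Jv=-2\xi$, and $\rho\in\Lambda^2V_1$ commutes with $J$. For $X\in V_1$, \eqref{S} gives
\begin{gather*}
D_Xv=(\mu J+b-h)X,\qquad D_{e_0}v=J\gamma,\\
D_X\rho=-g(J\gamma,X)J-JX\wedge J\gamma-X\wedge\gamma.
\end{gather*}
Apply \eqref{ricci} to $v$ and to complex vectors with $JX=iX$, $JY=-iY$ and $g(X,Y)=0$. The left side vanishes. On the right side, the coefficient of $hY$ is $iv(X)-2\xi(X)=0$, and that of $hX$ vanishes likewise. What remains is $\rho(X,Y)J\gamma\in\C X+\C Y$. On the open set where $\gamma\neq0$, this gives $\rho(X,Y)=0$ for generic, hence for all, such pairs. So $\rho$ is proportional to $J$ there, which contradicts the formula for $D_X\rho$. Thus $\gamma=0$.

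Consequently, $F=b\,\Omega$ and $\Psi=\frac\mu2\Omega\wedge\Omega+\Delta_0$ with $\Delta_0\in\Lambda^4V_0$. As $F$ and $\Omega$ are closed, $b$ is constant. The form
\[\sigma=2\Omega\wedge h-\tfrac32\mu\,\Omega\wedge\Omega-3\Delta_0\]
is annihilated by $\Omega_*$, so $T_\xi=0$ by Lemma \ref{elem}(c). Therefore $\xi\lrcorner\sigma=0$, that is, $\xi\lrcorner(4\Omega\wedge h-3\mu\,\Omega\wedge\Omega)=0$. The parallel map $X\mapsto X\lrcorner(\Omega\wedge\Omega)$ is injective on $V_1$, so this is possible for only finitely many values of $\mu$. Hence $\mu$ is constant.
\end{proof}

In the situation of Proposition \ref{proppar}, we define parallel distributions
\[N:=\{X\in\TM\mid S'_X=0\},\qquad U:=N^\perp.\]
There is a unique section $\zeta$ of $U$ such that $T'':=T'-S'_\zeta$ is orthogonal to the image of $S'$. Applying $D$ to this decomposition gives
\begin{equation}\label{zeta}
D_X\zeta=X_U,\qquad DT''=0,
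\end{equation}
where $X_U=\pr_UX$ is the orthogonal projection. Thus $\di\zeta=T_\zeta$ by \eqref{dv}, and $\frac12\di|\zeta|^2=\zeta-|\zeta|^2\xi$. Differentiating the last relation, and then contracting with $\zeta$, we get
\begin{equation}\label{Tzeta}
T_\zeta=2\zeta\wedge\xi-|\zeta|^2F,\qquad |\zeta|^2\bigl(\xi-\tfrac12F\zeta\bigr)=\xi(\zeta)\zeta.
\end{equation}

\begin{theorem}\label{thclosed}
If $n\ge6$ and the connection \eqref{conn} has parallel curvature, then $\di\xi=0$.
\end{theorem}

\begin{proof}
Suppose not, and restrict to a connected open set where $F$ and $\xi$ have no zero.

{\bf 1. $R=0$.} Let $X,Y$ span a totally isotropic plane in the complexified tangent space, let $Z\perp X,Y$, and put $P:=T(X,Y)$. The Ricci identity reads
\[-F(X,Y)T=\hn^2_{X,Y}T-\hn^2_{Y,X}T+S_P.\]
We evaluate it on $(X,Y,Z)$. By \eqref{S}, the two second derivatives do not contribute, and we obtain
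\begin{equation}\label{null}
6F(X,Y)T(X,Y,Z)=\sigma(P,X,Y,Z).
\end{equation}
The choice $Z=P$ gives $F(X,Y)g(P,P)=0$. The isotropic planes form an irreducible variety which spans $\Lambda^2\C^n$, so $F(X,Y)\ne0$ on a dense subset. Hence $g(P,P)=0$ for all of them.

This means that the algebraic curvature tensor with sectional curvature $|T(X,Y)|^2$ has no Weyl part. So there is a symmetric form $A$ such that, for all vectors,
\[|T(X,Y)|^2=A(X,X)|Y|^2+A(Y,Y)|X|^2-2A(X,Y)g(X,Y).\]
Polarizing, we find for an isotropic plane that
\[T(P,X)=A(X,X)Y-A(X,Y)X,\qquad T(Y,P)=A(Y,Y)X-A(X,Y)Y.\]
It follows that $\sigma(P,X,Y,Z)=0$. By \eqref{null}, $T$ vanishes on all the trivectors $X\wedge Y\wedge Z$ under consideration. These span $\Lambda^3\C^n$, which is irreducible under $\mathrm{O}(n)$. Thus $T=0$, and \eqref{S} gives $X\wedge F=0$ for all $X$, a contradiction.

{\bf 2. $R\ne0$.} By Lemma \ref{nullity}, $\dim V_0\le1$, so $T=T'$. By Proposition \ref{proppar}, $F$ is parallel. Being closed, it satisfies \eqref{b2}, so $F\xi\neq0$ by Lemma \ref{elem}(a).

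Assume first that all elements of $\m$ have rank at most $2$. Then $\m=\xi\wedge V_1$ by Lemma \ref{elem}(a), so the unit vector $e:=\xi/|\xi|$ is parallel, and so is $Fe\neq0$. By \eqref{b2}, $T$ is invariant under the Lie algebra $\mathfrak{so}(V_1)$ generated by $\m$. As $\dim V_1\ge5$, this gives $T=0$. Now take $X\perp e,Fe$ and evaluate \eqref{S} on $(X,e,Fe)$. Since $\h$ annihilates $e$ and $Fe$, we get $|X|^2|Fe|^2=0$, which is absurd.

Hence $\m$ contains a form of rank at least $4$, and \eqref{b2} expresses $\xi$ as a parallel linear function of $T$. We must have $T''=0$, for otherwise $\xi=-\di\log|T''|$ by \eqref{zeta}. Therefore $\xi=L\zeta$ for a parallel endomorphism $L$ vanishing on $N$, and $D\xi=L$.

By \eqref{Tzeta}, $\zeta$ is an eigenvector of the parallel endomorphism $L-\frac12F$. The eigenvalue $f$ is thus constant, and the eigenspace contains $U$ by \eqref{zeta}. So $L=(f+\frac12F)\pr_U$, and \eqref{dv} gives
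\[T_\xi=-F-\tfrac12(F\pr_U+\pr_UF).\]
Evaluating on $\zeta$ and $\xi=f\zeta+\frac12F\zeta$, we obtain $0=3|F\zeta|^2+|(F\zeta)_U|^2$. Thus $F\zeta=0$ and $F\xi=0$, a contradiction.
\end{proof}

\section{Examples}

In all the examples below $\xi=\di y/y$, and we use the correspondence \eqref{recurrent}. Each example $(B,g_B,y)$ can be enlarged by a Cartan--Schouten space $(C,g_C)$: the product of $(B,y^{-2}g_B,\hn)$ with $C$ still satisfies \eqref{recurrent}. This gives a connection with parallel curvature on the warped product
\begin{equation}\label{warp}
(B\times C,\ g_B+y^2g_C).
\end{equation}

\begin{example}\label{exsurf}
Let $\Sigma$ be a surface with Gaussian curvature $\mathrm{K}$, and let $a$ be a constant such that $\mathrm{K}-a^2$ has no zero. If $a=0$, let $(B,g_0):=\Sigma$, with $\hn$ the Levi-Civita connection. If $a\neq0$, let $B$ be a principal $\R$-bundle over $\Sigma$ with connection form $\vartheta$ such that $\di\vartheta=a\,\mathrm{vol}_\Sigma$. Take $g_0:=g_\Sigma+\vartheta^2$, and let $\hn$ have torsion $\vartheta\wedge\di\vartheta$.

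In both cases $\mathrm{vol}_\Sigma$ is $\hn$-parallel and $R=(a^2-\mathrm{K})\,\mathrm{vol}_\Sigma\otimes\mathrm{vol}_\Sigma$. So \eqref{recurrent} holds when $y^2$ is a constant multiple of $|\mathrm{K}-a^2|$.
\end{example}

In the next two examples, $y$ is a positive function on an interval $I$ satisfying
\begin{equation}\label{ode}
y''=cy,\qquad c\in\R\setminus\{0\},
\end{equation}
and $\kappa$ denotes the constant $y^2-y'^2/c$. Up to scaling and affine changes of $t$, the function $y$ is $e^t$, $\cosh t$, $\sinh t$ or $\sin t$.

\begin{example}\label{exkink}
Let $\mathfrak{k}$ be a compact semisimple Lie algebra with an invariant scalar product, and put $\tau_XY:=[X,Y]$. Let $(Q,g_Q)$ be the symmetric space with tangent space $\mathfrak{k}$ and curvature $\frac{\kappa}{4c}\tau_{[X,Y]}$. According to the sign of $\kappa/c$, it is a compact Lie group, the flat space $\mathfrak{k}$, or the non-compact dual of the group. The form $\tau$ is parallel on $Q$. On $B:=I\times Q$ we set
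\[g:=\di t^2+y^2g_Q,\qquad T(X,Y):=\frac{y'}{c}\,[X,Y],\qquad T_{\partial_t}:=0.\]
Then $g_0=\di r^2+g_Q$ with $\di r=\di t/y$, both $\partial_r$ and $\tau$ are $\hn$-parallel, and
\[R(\partial_r,X)=\frac{y^2}{2}\tau_X,\qquad R(X,Y)=\Bigl(\frac{\kappa}{4c}+\frac{y'^2}{4c^2}\Bigr)\tau_{[X,Y]}=\frac{y^2}{4c}\tau_{[X,Y]}.\]
So \eqref{recurrent} holds. For $y=e^t$ we recover a connection with parallel torsion from \cite{mp} on the hyperbolic space. For $y=\cosh t$ the metric is complete and the torsion is not parallel. Connections of this shape on cylinders over compact groups are known in Yang--Mills theory as kink solutions \cite{il}.
\end{example}

\begin{example}\label{exdiv}
Let $\K$ be $\C$ or $\mathbb{H}$, let $\{i_a\}$ be the standard basis of $\operatorname{Im}\K$, and let $\ell_a$ denote left multiplication by $i_a$. Let $\pi$ be an orthogonal representation of the Lie algebra $\operatorname{Im}\K$ on a Euclidean space $N$, and put $\pi_a:=\pi(i_a)$. Let $\beta$ be an invariant $3$-form on $N$ such that
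\[\sigma_\beta=\frac{c\kappa}{2}\sum_a\pi_a\wedge\pi_a.\]
For $p,q\in\operatorname{Im}\K$ and $X,Y\in N$, define
\begin{gather*}
[p,q]:=\kappa(pq-qp),\qquad[p,X]:=\kappa\,\pi(p)X,\\
[X,Y]:=-c\sum_a\pi_a(X,Y)\,i_a-\beta(X,Y).
\end{gather*}
The two conditions on $\beta$ amount to the Jacobi identity on $\Lambda^3N$, and imply it on all of $\operatorname{Im}\K\oplus N$. Let $G$ be a corresponding Lie group. Its Maurer--Cartan form $\vartheta+\nu$ satisfies
\begin{equation}\label{mc}
\di\vartheta=-\kappa\,\vartheta\wedge\vartheta+c\sum_a\pi_a(\nu,\nu)\,i_a,\qquad \di\nu=-\kappa\,\pi(\vartheta)\wedge\nu+\beta(\nu,\nu).
\end{equation}

Assume that $y'$ has no zero. On $B:=I\times G$ we take as orthonormal coframe, with values in $\K\oplus N$,
\[\Theta:=\Bigl(\di t+\frac{yy'}{c}\,\vartheta,\ y\,\nu\Bigr).\]
Let $\nabla$ have connection form $\alpha:=y^2\vartheta$, where $i_a$ acts by $\ell_a+\pi_a$. Using \eqref{ode}, \eqref{mc} and $y^2-\kappa=y'^2/c$ to compute $\di\Theta+\alpha\wedge\Theta$ and $\di\alpha+\alpha\wedge\alpha$, we find that $\nabla$ is of the form \eqref{conn} with $\xi=\di y/y$ and
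\begin{equation}\label{TR}
\begin{split}
T&=\frac{y'}{y}\Bigl(2\,i_1\wedge i_2\wedge i_3+\sum_ai_a\wedge\pi_a\Bigr)+\frac1y\,\beta,\\
R&=c\sum_a(2\ell_a+\pi_a)\otimes(\ell_a+\pi_a).
\end{split}
\end{equation}
The term $i_1\wedge i_2\wedge i_3$ is omitted for $\K=\C$. The tensor $R$ has constant coefficients and is invariant under $\operatorname{Im}\K$, so it is parallel.

For $y=e^t$ and $\beta=0$, every representation $\pi$ is allowed and the metric is complete. If moreover $\K=\C$ and $\frac12\pi_1$ is a complex structure, we obtain the complex hyperbolic space.
\end{example}

\section{The classification}

Throughout this section $F=0$. Until further notice we also assume that $R\neq0$ and that $\xi$ vanishes either identically or nowhere. We write locally $\xi=\di y/y$.

If $U\ne0$, then by \eqref{zeta} the zero set of $\zeta$ is empty or a submanifold of codimension $\dim U$. Equation \eqref{Tzeta} gives
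\begin{equation}\label{closed}
\zeta\wedge\xi=0,\qquad T_\zeta=0.
\end{equation}
For a form $\omega$, we write $\omega^U$ and $\omega^N$ for its restrictions to $U$ and $N$.

\begin{lemma}\label{lemK}
Assume that $U\neq0$, and that $\xi=0$ or $\dim U\ge2$. Then $\xi=c\,\zeta$ for a constant $c$. For $Z,W\in U$ and $X\in N$, the form $K_{ZW}:=W\lrcorner S_Z$ is skew-symmetric in $Z,W$ and lies in $\Lambda^2U\oplus\Lambda^2N$. Moreover $T_W=K_{\zeta W}$ and
\begin{equation}\label{K}
\begin{gathered}
R^*(Z\wedge W)=2c\,Z\wedge W+K^U_{ZW}+K^N_{ZW},\\
R(Z,W)=2c\,Z\wedge W+K^U_{ZW}+2K^N_{ZW},\qquad R(Z,X)=\tfrac12X\lrcorner S_Z^N.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Where $\zeta\ne0$ we can write $\xi=c\,\zeta$ for a function $c$. By \eqref{ricci} and \eqref{zeta},
\begin{equation}\label{Rzeta}
R^*(\zeta\wedge W)=T_W+2c\,\zeta\wedge W.
\end{equation}
Applying $D_Y$, for an arbitrary vector $Y$, gives
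\[R^*(Y_U\wedge W)=W\lrcorner S_Y+2c\,Y_U\wedge W+2Y(c)\,\zeta\wedge W.\]
Suppose that $\dim U\ge2$. Take $W$ not collinear with $\zeta$, take $Y=W$ or $Y\in N$, and contract with $W$. This shows that $\di c=0$. The set $\{\zeta\neq0\}$ is connected and dense, so $c$ is constant. If $\xi=0$, then of course $c=0$.

Hence $W\lrcorner S_X=0$ for $X\in N$, and $K_{ZW}=R^*(Z\wedge W)-2c\,Z\wedge W$. In particular $K$ is skew-symmetric, $T_W=K_{\zeta W}$, and $K^U$ is a $4$-form on $U$. By \eqref{Rzeta}, \eqref{b2} and \eqref{closed},
\[(T_W)_*T=-2\xi\wedge T_W-2c\,(W\wedge T_\zeta-\zeta\wedge T_W)=0,\]
so $W\lrcorner\sigma=0$. We now apply \eqref{b1} to $(Z,W,W',Y)$, to $(Z,W,X,Y)$ and to $(Z,X,X',Y)$, where $W'\in U$ and $X',Y\in N$. This gives respectively
\begin{gather*}
3K_{ZW}(W',Y)=0,\qquad R(Z,W,X,Y)=2K_{ZW}(X,Y),\\
R(Z,X,X',Y)-R(Z,X',X,Y)=S_Z(X,X',Y).
\end{gather*}
The unique solution of the last equation which is skew-symmetric in its last two arguments is $\frac12S_Z^N$. The components in $\Lambda^2U$ of $R(Z,W)$ and $R(Z,X)$ can be read off from $R^*$.
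\end{proof}

\begin{lemma}\label{lemU}
If $\xi=0$, then $U=0$. In all cases $U\subset V_1$.
\end{lemma}

\begin{proof}
Let $\xi=0$ and $Z\in U$. Lemma \ref{lemK} gives $Z\lrcorner S_Z=0$, and \eqref{b2} gives $\Omega_*S_Z=0$ for all $\Omega\in\m$. Hence $\Omega Z\lrcorner S_Z=0$. Take $\Omega=\Omega_a$, pair with $h_a$ and sum over $a$. By \eqref{K},
\[0=\sum_i\langle R(Z,e_i),e_i\lrcorner S_Z\rangle=\sum_j\bigl(|K^U_{ZW_j}|^2+2|K^N_{ZW_j}|^2\bigr)+\tfrac32|S_Z^N|^2,\]
where $\{W_j\}$ is an orthonormal basis of $U$. Thus $S_Z=0$, so $Z=0$.

If $\xi$ has no zero, then $\zeta\in V_1$ by \eqref{closed}, and so $U\subset V_1$ by \eqref{zeta}.
\end{proof}

We will use the following remark, which is the analogue of \cite[Lemma 3.2]{cms}. Let $E\subset V_0$ be a parallel distribution with $T\in\Lambda^3E\oplus\Lambda^3E^\perp$. Then $E$ is parallel for the Levi-Civita connection of $g_0$. By \eqref{b1}, each of the two components of $T$ is constant along the other distribution. So $(g_0,\hn)$ is locally a product, whose factor tangent to $E$ is flat, and $g$ has the form \eqref{warp}. We then say that $E$ \emph{splits off}.

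\begin{lemma}\label{lemsph}
For $Y,Z\in V_0$ one has $T_{T(Y,Z)}=[T_Y,T_Z]$ on $V_1$. Moreover, a product of Cartan--Schouten $7$-spheres splits off, in such a way that $S=S'$ on the remaining factor.
\end{lemma}

\begin{proof}
By Lemma \ref{lemU}, $S'_Y=S'_Z=0$. For $X,W\in V_1$, equation \eqref{b1} then gives $\sigma(Y,Z,X,W)=0$, which is the first assertion.

The distribution $V_0$ is integrable, and $\hn$ induces on its leaves a flat connection with skew-symmetric torsion $T^0$. Let $O\subset V_0$ be the span of the values of the Jacobiator of $T^0$. By Theorem \ref{thcs}, $O$ is tangent to the product of the $7$-spheres in each leaf. In particular it is parallel along $V_0$, and $T^0$ splits accordingly. By Lemma \ref{nullity}, $O$ is parallel along $V_1$ as well.

The map $Y\mapsto T_Y|_{V_1}$ is a homomorphism from $(V_0,T^0)$ to a Lie algebra, so it vanishes on $O$. Thus $O$ splits off. On the remaining factor $\sigma_{T^0}=0$, so $D_YT^0=0$ for $Y\in V_0$ by \eqref{S}. Together with Lemma \ref{nullity}, this gives $DT^0=0$.
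\end{proof}

We now drop the standing assumptions on $R$ and $\xi$.

\begin{theorem}\label{thskew}
Let $\nabla$ be a metric connection with skew-symmetric torsion and parallel curvature on $(M,g)$. Then $(M,g,\nabla)$ is locally the product of a manifold on which the torsion is parallel and of round $7$-spheres with flat connections. If $M$ is complete and simply connected, then
\[M=M_0\times S^7\times\dots\times S^7,\]
where $M_0$ is a naturally reductive homogeneous space with its canonical connection and the number of spheres may be zero. In particular $M$ is naturally reductive.
\end{theorem}

\begin{proof}
For $R=0$ the local statement is Theorem \ref{thcs}. Otherwise $S'=0$ by Lemma \ref{lemU}, and Lemma \ref{lemsph} applies. The distribution $O$ is globally defined, so the global statement follows from the theorems of de Rham and Ambrose--Singer.
\end{proof}

\begin{corollary}\label{corbismut}
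If the Bismut connection of a Hermitian manifold has parallel curvature, then it has parallel torsion.
\end{corollary}

\begin{proof}
By Theorem \ref{thskew} and \eqref{S}, $\nabla_XT=-\frac13X\lrcorner\sum_j\sigma_j$, where $\sigma_j$ is the Jacobiator of the $j$-th sphere, with tangent space $O_j$. The complex structure $J$ is parallel and $T$ has type $(2,1)+(1,2)$. So every $\nabla_XT$ has this type too, and $\sum_j\sigma_j$ has type $(2,2)$. In the equation $J_*\sum_j\sigma_j=0$, the component in $\Lambda^3O_j\otimes O_j^\perp$ shows that $J$ preserves $O_j$. As $\dim O_j=7$, there are no spheres.
\end{proof}

We can now state the general result.

\begin{theorem}\label{thmain}
Let $\nabla_X=\nabla^g_X+X\wedge\xi+\frac12T_X$ be a connection with parallel curvature on $(M^n,g)$, and assume that $n\ge6$ or $\di\xi=0$. Then $\xi$ is closed. On the interior of the zero set of $\xi$, the connection is described by Theorem \ref{thskew}. Near each point where $\xi\neq0$, one of the following holds:
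\begin{enumerate}
\item $\nabla$ is flat, $\xi=\di y/y$ for an arbitrary positive function $y$, and $(y^{-2}g,\hn)$ is a Cartan--Schouten space.
\item $(M,g,\nabla)$ is a warped product \eqref{warp} of a Cartan--Schouten space, possibly a point, with one of the Examples \ref{exsurf}, \ref{exkink} or \ref{exdiv}.
\end{enumerate}
Conversely, all these connections have parallel curvature.
\end{theorem}

\begin{proof}
By Theorem \ref{thclosed}, $F=0$. The converse was verified in the previous section, and the flat case follows from Theorem \ref{thcs}. So let $R\ne0$, and work on a simply connected open set where $\xi$ has no zero. By Lemma \ref{lemsph} we may assume that $S=S'$.

{\bf 1. $U=0$.} Then $\hn T=0$, so $\h$ annihilates $T$. By \eqref{b1} the cyclic sum of $R$ is a $4$-form, so $R$ is pair symmetric and $\m=\h$. Now \eqref{b2} shows that $\h\subset\xi\wedge\TM$. Being a Lie algebra, $\h$ is one-dimensional, and $\dim V_1=2$.

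Thus $T'=v\wedge\mathrm{vol}_{V_1}$ for a $\hn$-parallel section $v$ of $V_0$. By Lemma \ref{lemsph}, $T^0_v=0$, so $V_0\cap v^\perp$ splits off. If $v=0$, the remaining factor is a surface. Otherwise it has dimension $3$, and $v$ is a Killing field of constant length for $g_0$, with $\di v=T_v$. Passing to the local quotient by $v$ and using \eqref{recurrent}, we obtain Example \ref{exsurf}.

{\bf 2. $\dim U=1$.} In this case we identify tensors by means of $g_0$. By \eqref{closed}, $\xi\in U$ and $U\lrcorner T=0$. Hence locally $g_0=\di r^2+g_Q$, where $\partial_r$ spans $U$, $y$ is a function of $r$, and $T$ is a family of $3$-forms on $Q$. We have $R(\partial_r,X)=\frac12X\lrcorner\partial_rT$. So the form $\tau:=y^{-2}\partial_rT$, which is non-zero, is $\hn$-parallel. In particular it is independent of $r$. Differentiating $\nabla^{g_Q}_X\tau+\frac12(T_X)_*\tau=0$ with respect to $r$ gives $(\tau_X)_*\tau=0$. Thus $\tau$ is the bracket of a compact semisimple Lie algebra on $Q_1:=(\ker\tau)^\perp\subset\mathrm{T}Q$.

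By Lemma \ref{elem}(a), the map $\Omega\mapsto\Omega\,\partial_r$ is injective on $\m$, and its image is $Q_1$. So $\m=\{\di r\wedge u+A_u\mid u\in Q_1\}$ for a parallel map $A\colon Q_1\to\Lambda^2\mathrm{T}Q$, and
\[R=\frac{y^2}{2}\sum_j(\di r\wedge u_j+A_{u_j})\otimes\tau_{u_j}\]
for an orthonormal basis $\{u_j\}$ of $Q_1$.

Let $\di t:=y\,\di r$, and denote $t$-derivatives by primes. The terms of \eqref{b2} containing $\di r$ give $T_u=2y'A_u$. Differentiating, we get $y\,\tau_u=2y''A_u$. Therefore $A=\tau/(2c)$ and $y''=cy$ for a constant $c\neq0$, and $T_u=(y'/c)\tau_u$ for $u\in Q_1$. It follows that $\ker\tau$ splits off. On the remaining factor, $\tau$ is parallel for $\nabla^{g_Q}$, and the curvature of $g_Q$ is
\[R(X,Y)-\frac{y'^2}{4c^2}[\tau_X,\tau_Y]=\frac{\kappa}{4c}\,\tau_{\tau_XY}.\]
This is Example \ref{exkink}.

{\bf 3. $\dim U\ge2$.} By Lemma \ref{lemK}, $\xi=c\,\zeta$ with $c\ne0$. Applying $D_Z$ to \eqref{b2} gives
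\begin{equation}\label{b2Z}
\Omega_*S_Z=-2c\,Z\wedge\Omega,\qquad\forall\,\Omega\in\m,\ Z\in U.
\end{equation}
Let $Z,W\in U$ be orthonormal, and take $\Omega=R^*(Z\wedge W)$. By \eqref{K}, the component of \eqref{b2Z} in $\Lambda^3N$ is $(K^N_{ZW})_*S_Z^N=0$. On the other hand, the parallel tensor $S$ is annihilated by $R(Z,W)$, which maps $Z$ to $2cW$ and acts on $N$ as $2K^N_{ZW}$. Hence
\[2c\,S^N_W=2(K^N_{ZW})_*S^N_Z=0.\]
Thus $S^N=0$. It follows that $\beta:=y\,T^N$ is parallel, and by \eqref{K} that $\m\subset\Lambda^2U\oplus\Lambda^2N$.

By \eqref{b2Z} and Lemma \ref{elem}(a), the map $\Omega\mapsto\Omega Z$ is injective on $\m$, so $\dim\h=\dim\m\le\dim U-1$. Since $R(Z,W)Z=2cW$, the holonomy group acts transitively, with finite isotropy, on the unit sphere of $U$. This sphere is therefore $S^1$ or $S^3$. So we may identify $U$ with $\K=\C$ or $\mathbb{H}$, and $\h$ with $\operatorname{Im}\K$, in such a way that $i_a$ acts as $\ell_a+\pi_a$ for some representation $\pi$ on $N$. Then $R(1,i_a)=2c(\ell_a+\pi_a)$, and \eqref{K} gives
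\begin{equation}\label{Ra}
R^*(1\wedge i_a)=c(2\ell_a+\pi_a),\qquad K_{1\,i_a}=2c(\ell_a-1\wedge i_a)+c\,\pi_a.
\end{equation}

Choose a local section of the holonomy bundle in which $\zeta=z\cdot1$ with $z>0$. Let $\Theta$ be its coframe and $\alpha$ its connection form. As $\zeta$ is closed and $\di z\wedge\zeta=0$, we can write $\zeta=z\,\di t$. Then $y'/y=cz$, and \eqref{zeta} becomes
\[z'=1-cz^2,\qquad\Theta_U=\di t+z\alpha.\]
Hence $y''=cy$. By \eqref{Ra} and the relation $T_W=K_{\zeta W}$, the tensors $T$ and $R$ are given by \eqref{TR}.

Put $\vartheta:=\alpha/y^2$ and $\nu:=\Theta_N/y$. The second structure equation of $\nabla$ and the $N$-component of the first one are then exactly the equations \eqref{mc}. The condition on $\sigma_\beta$ follows from $\di^2\nu=0$. So $\vartheta+\nu$ is locally the pull-back of the Maurer--Cartan form of a Lie group $G$, and we obtain Example \ref{exdiv}.
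\end{proof}

\begin{corollary}\label{corcompact}
In the situation of Theorem \ref{thmain}, assume that $M$ is compact. Then either $R=\pm\Omega\otimes\Omega$ locally, for a $2$-form $\Omega$ of rank at most $2$, or $\xi=0$ and the universal cover of $M$ is naturally reductive.
\end{corollary}

\begin{proof}
Suppose that $R$ is not of this form and that $\xi\not\equiv0$. Near a maximum point of $|\xi|$, the manifold is a warped product \eqref{warp} built on Example \ref{exkink} or \ref{exdiv}. There $\xi=q\,\di t$, where $q:=y'/y$ satisfies $q'=c-q^2$. Since $q'$ vanishes at that point, $q$ is constant nearby. So the set of maximum points is open, and is thus all of $M$. In these models with $y=e^{qt}$, the divergence of $\xi$ is a positive multiple of $q^2$, which is impossible on a compact manifold. Hence $\xi=0$, and Theorem \ref{thskew} applies.
\end{proof}

\section{Appendix. Two algebraic lemmas}

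Let $V$ be a Euclidean space of dimension $n$, let $\Delta\in\Lambda^4V$ and $G\in\Lambda^2V$, and put
\[B_X:=X\lrcorner\Delta+X\wedge G.\]
We assume throughout that $G=0$ or $n\ge6$.

\begin{lemma}\label{alg1}
Let $\Omega\ne0$ be a $2$-form with image $E$, and assume that $\Omega_*B_X\in V\wedge\Omega$ for all $X\in V$. Then
\[\Delta=\tfrac\mu2\,\Omega\wedge\Omega+\Delta_0+\Delta_1,\qquad G=b\,\Omega+G_1,\]
with $\mu,b\in\R$ and $\Delta_0\in\Lambda^4\ker\Omega$. Here $\Delta_1=0$ and $G_1=0$, except possibly when $G\neq0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\dim E=4$, $\Delta_1=0$, and $G_1\in\Lambda^2E$ commutes with $\Omega$.
\item[(b)] $E=e_0^\perp$ for a unit vector $e_0$, $\Omega$ is a multiple of a complex structure $J$ on $E$, and $\Delta_1=e_0\wedge J\gamma\wedge J$, $G_1=e_0\wedge\gamma$ for some $\gamma\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
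We omit the wedge signs. Choose a basis of $V\otimes\C$ consisting of vectors $z_{\pm1},\dots,z_{\pm m}$, together with $z_0$ if $n$ is odd, such that $g(z_i,z_{-j})=\delta_{ij}$ and $\Omega z_i=\lambda_iz_i$. Then $\lambda_{-i}=-\lambda_i$ and $\Omega=\sum_{i>0}\lambda_i\omega_i$, where $\omega_i:=z_{-i}z_i$.

The space of solutions $(\Delta,G)$ is invariant under the maximal torus generated by the $\omega_i$, so it suffices to find its non-zero weight vectors. Each $B_{z_j}$ is then a weight vector, and the hypothesis says that it is either annihilated by $\Omega_*$ or a multiple of some $z_i\Omega$. Up to relabelling there are four cases. In the second and third we set $b_{-j}:=-b_j$.

{\bf 1.} $\Delta=z_1z_2z_3z_j$ with $j\in\{0,4\}$, and $G=0$. Any three of $\lambda_1,\lambda_2,\lambda_3,\lambda_j$ have sum zero, so $\Delta\in\Lambda^4\ker\Omega$.

{\bf 2.} $\Delta=z_1z_2\sum_{j\ge3}b_j\omega_j$ and $G=a\,z_1z_2$. From $B_{z_j}=(a+b_j)z_1z_2z_j$ we get
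\[(a+b_j)(\lambda_1+\lambda_2+\lambda_j)=0,\qquad|j|\ge3.\]
If $\lambda_1=\lambda_2=0$, then $a=b_j=0$ whenever $\lambda_j\ne0$. So $G=0$ and $\Delta\in\Lambda^4\ker\Omega$.

If, say, $\lambda_2\ne0$, then $B_{z_{-1}}=z_2(a\,\omega_1+\sum b_j\omega_j)$ is a non-zero multiple of $z_2\Omega$. Hence $a=k\lambda_1$ and $b_j=k\lambda_j$ with $k\neq0$, and
\[(\lambda_1+\lambda_j)(\lambda_1+\lambda_2+\lambda_j)=0,\qquad |j|\ge3.\]
If one of these $\lambda_j$ were non-zero, comparing $j$ with $-j$ would give $2\lambda_1+\lambda_2=0$. Then $\lambda_1\neq0$, and by symmetry $\lambda_1+2\lambda_2=0$, which is absurd. So $\Delta=0$, $a\ne0$ and $\lambda_1+\lambda_2=0$. This belongs to (a).

{\bf 3.} $\Delta=z_1z_0\sum_{j\ge2}b_j\omega_j$ and $G=a\,z_1z_0$. Now $(a+b_j)(\lambda_1+\lambda_j)=0$ for $|j|\ge2$. If $\lambda_1=0$, then $G=0$ and $\Delta\in\Lambda^4\ker\Omega$ as before.

If $\lambda_1\neq0$, then $B_{z_0}=-z_1\sum b_j\omega_j$ shows that $b_j=k\lambda_j$. Comparing $j$ with $-j$, we find that $a\neq0$, $\lambda_j=\pm\lambda_1$ and $a=-k\lambda_1$. Thus $\Omega$ is as in (b), and $\Delta$ is determined by $G$. The pair given in (b) is indeed a solution, since for $X\in E$ it yields the $J$-invariant form
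\[B_X=-e_0\wedge\bigl(g(J\gamma,X)J+JX\wedge J\gamma+X\wedge\gamma\bigr),\]
while $B_{e_0}=J\gamma\wedge J$.

{\bf 4.} $\Delta=\sum_{0<i<j}d_{ij}\omega_i\omega_j$ with $d_{ij}=d_{ji}$, and $G=\sum_{j>0} a_j\omega_j$. Then
\[B_{z_{\pm i}}=z_{\pm i}\sum_{j\ne i}(a_j\pm d_{ij})\omega_j.\]
Whenever $\lambda_i\ne0$, both $(a_j)_{j\ne i}$ and $(d_{ij})_{j\ne i}$ are therefore proportional to $(\lambda_j)_{j\ne i}$. It follows that $\Delta=\frac\mu2\Omega\wedge\Omega+\Delta_0$ and $G\in\Lambda^2E$. Moreover $G$ is a multiple of $\Omega$ unless $\dim E=4$.
\end{proof}

In the last lemma, $\m$ is any subspace of $\Lambda^2V$, and $V_0$, $V_1$, $\cP$ are defined as in Section 3.

\begin{lemma}\label{alg2}
Let $\dim\m\ge2$ and $\dim V_1\ge5$. If $B_X\in\cP$ for all $X$, then $G=0$ and $\Delta\in\Lambda^4V_0$.
\end{lemma}

\begin{proof}
If all elements of $\m$ have rank at most $2$, this follows directly from Lemma \ref{alg1}. Otherwise there is a unique endomorphism $w$ with $\Omega_*B_X=wX\wedge\Omega$ for all $\Omega\in\m$. We apply Lemma \ref{alg1} to a generic $\Omega\in\m$. Its image $E$ contains $\im w$ by Lemma \ref{elem}(a). Note that if $E$ does not depend on $\Omega$, then $E=V_1$.

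Suppose that $G\ne0$. Then $G\notin\R\Omega$, so (a) or (b) holds.

In case (a), we claim that $E=\im G+\im w$. This is clear if $G$ has rank $4$. If it has rank $2$, then on $E\cap\ker G$ the map $w$ equals $\mu\,\Omega\circ\Omega+b'\Omega$ for some $b'\ne0$, and is invertible. So $E$ is independent of $\Omega$, which contradicts $\dim V_1\ge5$.

In case (b), normalize $\Omega=J$. Then $w|_E=-\mu+bJ$ and $we_0=-\gamma\ne0$. Thus $E=\ker w$ if $w$ has rank one, and $E=\im w$ otherwise. So $e_0$ can be chosen independently of $J$, and then $\gamma=Ge_0$ and $J\gamma\wedge J=e_0\lrcorner\Delta$ are independent of $J$ too. If $J'$ is another choice, then $J'\gamma\wedge J\gamma\wedge J=0$, whence $(J'\mp J)\gamma=0$. But $\gamma\in\im w$ lies in the image of every non-zero element of $\m$. So $J'=\pm J$, which contradicts $\dim\m\ge2$.

Therefore $G=0$. If $\Delta\notin\Lambda^4V_0$, then $\mu\ne0$ for generic $\Omega$, and $w=\mu\,\Omega\circ\Omega$. So $E=\im w=V_1$ has dimension at least $6$, and $\Omega\wedge\Omega$ is a multiple of the fixed form $\Delta|_{V_1}$. By polarization, $\Omega\wedge\Omega'$ is a multiple of $\Omega\wedge\Omega$ for all $\Omega'\in\m$. This gives $\m=\R\Omega$, again a contradiction.
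\end{proof}

\end{document}
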